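# Fast Fourier Sparsity Testing in Two Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Yaroslavtsev and Zhou: the squared $\ell_2$-distance from a unit-norm function $f:\mathbb F_2^n\to\mathbb R$ to the nearest Fourier $s$-sparse function can be estimated with a number of non-adaptive queries linear in $s$. The proof bounds two expectations and expands a square. It shows that $N$ queries recover the entire sorted list of squared Fourier coefficients with total mean squared error at most $3/N$. Consequently, $O(s\epsilon^{-2}\log(1/\delta))$ queries estimate the distance to within $\pm\epsilon$ with probability $1-\delta$.

## 1. Introduction

For $F:\mathbb F_2^m\to\mathbb R$, write
$$
\chi_\alpha(y)=(-1)^{\alpha\cdot y},\qquad \hat F(\alpha)=\mathbb E_y[F(y)\chi_\alpha(y)],\qquad \|F\|_2^2=\mathbb E_y[F(y)^2].
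$$
A function is *$s$-sparse* if it has at most $s$ nonzero Fourier coefficients.

Throughout, $f:\mathbb F_2^n\to\mathbb R$ satisfies $\|f\|_2=1$. Let $p_1\ge p_2\ge\cdots$ be the numbers $\hat f(\alpha)^2$ in sorted order, followed by zeros. By Parseval's identity, a best $s$-sparse approximation to $f$ keeps its $s$ heaviest coefficients. The quantity to be estimated is therefore
$$
D_s(f):=\min_{F\ s\text{-sparse}}\|f-F\|_2^2=1-(p_1+\dots+p_s).
$$

**Theorem 1.** *Let $s\ge1$ be an integer and let $0<\epsilon,\delta\le 1/2$. There is a non-adaptive algorithm that, for every $f:\mathbb F_2^n\to\mathbb R$ with $\|f\|_2=1$, estimates $D_s(f)$ to within $\pm\epsilon$ with probability at least $1-\delta$. It uses*
$$
O\!\left(\frac{s}{\epsilon^2}\log\frac1\delta\right)\text{ queries}\qquad\text{and}\qquad O\!\left(\frac{s}{\epsilon^2}\log\frac s\epsilon\,\log\frac1\delta\right)\text{ time}.
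$$

For $\epsilon>1/2$, the constant answer $1/2$ suffices. The time bound charges unit cost for queries and for basic operations on real numbers and $n$-bit vectors. Some such convention is needed for any bound independent of $n$.

### Previous work

Gopalan, O'Donnell, Servedio, Shpilka and Wimmer [1] tested Fourier sparsity by hashing frequencies into the cosets of a random subspace. Their work implicitly gives an estimator with $\mathrm{poly}(s)$ queries for constant error.

The main theorem of Yaroslavtsev and Zhou [2, Theorem 1.1] is Theorem 1 with $O(s\epsilon^{-4}\log\frac1\epsilon\log\frac1\delta)$ queries and time $\tilde O(s\epsilon^{-4}\log\frac1\delta)$. Their argument uses seven lemmas and a corollary, in three stages:

1. bounding the mean and variance of the error caused by hash collisions;
2. bounding the error in the bucket energies, using Chernoff bounds, a median in each bucket, and integration of tail bounds;
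3. combining the two errors through auxiliary sparse functions.

More recently, Ghosh and Roy [3] gave an estimator with $\tilde O(s)$ queries for constant accuracy and confidence. It rests on a spectral concentration result for restrictions to random affine subspaces. They also report an $\Omega(s)$ lower bound. My account of [3] relies on its abstract, and I claim no priority for the use of affine restrictions or for the exponent of $\epsilon$.

### What is new

The contribution is the proof, which needs none of the three stages above. It never bounds a collision probability or the error in an individual bucket, and it never separates large coefficients from small ones. It establishes the following stronger statement, in which $s$ does not appear.

**The estimator.** Let $N=2^d$ with $d\ge1$.

1. Choose $x\in\mathbb F_2^n$ and a matrix $A\in\mathbb F_2^{n\times d}$ uniformly and independently. No rank condition is imposed, and $d>n$ is allowed.
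2. Query $g(t)=f(x+At)$ for all $t\in\mathbb F_2^d$.
3. For each $b\in\mathbb F_2^d$, compute
$$u(b)=\hat g(b)^2+\frac{1-\|g\|_2^2}{N}.$$
4. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the numbers $|u(b)|$ in sorted order, followed by zeros.

**Theorem 2.** *For every $f:\mathbb F_2^n\to\mathbb R$ with $\|f\|_2=1$,*
$$\mathbb E\sum_i(\lambda_i-p_i)^2\le\frac3N .$$

We show that, in expectation, the partial sums of $\lambda$ dominate those of $p$, while $\sum_i\lambda_i^2$ barely exceeds $\sum_ip_i^2$. The idea of combining two such facts comes from O'Donnell and Wright's analysis of spectrum estimation for quantum states [4, proof of Theorem 1.1]. No result of [1–4] is used.

## 2. Proof of Theorem 2

Besides Fourier inversion and Parseval's identity, we need one textbook fact. The autocorrelation $R_F(h)=\mathbb E_y[F(y)F(y+h)]$ satisfies $\widehat{R_F}=\hat F^{\,2}$, as one sees by writing $\chi_\alpha(h)=\chi_\alpha(y)\chi_\alpha(y+h)$.

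Put $P=\sum_ip_i^2$. We prove that
$$
\text{(I)}\quad \mathbb E\sum_ip_i\lambda_i\ \ge\ P,
\qquad\qquad
\text{(II)}\quad \mathbb E\sum_i\lambda_i^2\ \le\ P+\frac3N .
$$
The theorem then follows by expanding the square:
$$
\mathbb E\sum_i(\lambda_i-p_i)^2\le\Big(P+\frac3N\Big)-2P+P=\frac3N .
$$

**Proof of (I).** Fix $A$. Since $\chi_\alpha(x+At)=\chi_\alpha(x)\chi_{A^{\top}\alpha}(t)$, Fourier inversion gives
$$
\hat g(b)=\sum_{\alpha:\,A^\top\alpha=b}\hat f(\alpha)\chi_\alpha(x).
$$
By Parseval's identity in the variable $x$, and because $\mathbb E_x\|g\|_2^2=1$,
$$
\mathbb E_x\,u(b)=\sum_{\alpha:\,A^\top\alpha=b}\hat f(\alpha)^2 .
$$
For $1\le k\le 2^n$, let $S$ be the image under $A^\top$ of the $k$ heaviest frequencies of $f$. This set has at most $k$ elements and does not depend on $x$, so
$$
\mathbb E_x\sum_{i\le k}\lambda_i\ \ge\ \mathbb E_x\sum_{b\in S}u(b)\ =\sum_{\alpha:\,A^\top\alpha\in S}\hat f(\alpha)^2\ \ge\ \sum_{i\le k}p_i .
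$$
Multiply by $p_k-p_{k+1}\ge0$, sum over $k$, and average over $A$. Since $\sum_{k\ge i}(p_k-p_{k+1})=p_i$, the result is (I).

**Proof of (II).** The function $u$ is the Fourier transform of $R_g$ with its value at $0$ changed from $\|g\|_2^2$ to $1$. By Parseval's identity,
$$
\sum_i\lambda_i^2=\sum_bu(b)^2=\frac1N+\frac1N\sum_{h\ne0}R_g(h)^2 .
$$
So it suffices to show that $\mathbb E\,R_g(h)^2\le P+2/N$ for each $h\ne0$.

By definition, $R_g(h)^2$ is the average over $t,t'\in\mathbb F_2^d$ of
$$
f(y)f(y+w)f(z)f(z+w),\qquad\text{where } y=x+At,\quad w=Ah,\quad z=y+A(t+t').
$$
Fix $t$ and $t'$. The point $y$ is uniform and independent of $A$. The matrix $A$ sends linearly independent vectors to independent uniform vectors. There are two cases.

- If $t+t'\in\{0,h\}$, the product is $f(y)^2f(y+w)^2$. Its expectation is $1$, because $y$ and $y+w$ are independent and uniform. This case covers a fraction $2/N$ of the pairs $(t,t')$.
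- Otherwise $h$ and $t+t'$ are linearly independent, so $y,w,z$ are independent and uniform. The expectation of the product is then $\mathbb E_wR_f(w)^2=\sum_\alpha\hat f(\alpha)^4=P$.

Hence $\mathbb E\,R_g(h)^2=\frac2N+\big(1-\frac2N\big)P\le P+\frac2N$. This proves (II) and Theorem 2. ∎

## 3. Proof of Theorem 1

Let $N$ be the least power of two with $N\ge12s/\epsilon^2$, and estimate $D_s(f)$ by $\xi=1-(\lambda_1+\dots+\lambda_s)$. By Cauchy–Schwarz and Theorem 2,
$$
\mathbb E\big(\xi-D_s(f)\big)^2\le s\,\mathbb E\sum_{i\le s}(\lambda_i-p_i)^2\le\frac{3s}N\le\frac{\epsilon^2}4 .
$$
By Markov's inequality, $|\xi-D_s(f)|>\epsilon$ with probability at most $1/4$.

Output the median of $r$ independent copies of $\xi$, where $r$ is the least odd integer with $r\ge8\ln(1/\delta)$. The median fails only if more than half of the copies fail. By Hoeffding's inequality, this has probability at most $e^{-r/8}\le\delta$.

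All $rN$ queries are chosen before any value of $f$ is seen. In each run, the points $x+At$ can be listed with $N-1$ vector additions, by doubling the list once for each column of $A$. The fast Walsh–Hadamard transform of $g$ and the sorting each take $O(N\log N)$ time. Since $N<24s/\epsilon^2$, the stated bounds follow. ∎

## 4. Remarks

These remarks are not needed for the proofs.

**Why collisions need no analysis.** The map $A^\top$ hashes frequencies into $N$ buckets. In the proof of (I), collisions only help, since they add energy to the chosen buckets. Any overestimate that they cause shows up in $\sum_i\lambda_i^2$, and (II) bounds that sum directly from the values of $f$.

**Unbounded functions.** The hypothesis $\|f\|_2=1$ allows $f$ to take very large values, as in $f=2^{n/2}\mathbf 1_{\{0\}}$. The sampling lemma of [2, Section 3.2] invokes the pointwise bound $|f(x)f(y)|\le\frac12\|f\|_2^2$, which does not follow from this hypothesis.

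The proof above needs no pointwise bound. The correction $(1-\|g\|_2^2)/N$ replaces the term $h=0$, which is the only term whose expectation would involve $\mathbb E f^4$. The correction vanishes when $f$ is $\pm1$-valued, but Theorem 2 is false in general without it. For $f=2^{n/2}\mathbf 1_{\{0\}}$, the event $x=0$ alone gives $\mathbb E\,\hat g(0)^4\ge2^n/N^4$, which is unbounded in $n$.

**All sparsities at once.** In Section 3, each run satisfies $\sum_i(\lambda_i-p_i)^2\le\epsilon^2/s$ with probability at least $3/4$. In such a run, $1-(\lambda_1+\dots+\lambda_k)$ is within $\epsilon$ of $D_k(f)$ for every $k\le s$. Taking a median for each $k$, the same queries estimate all of $D_1(f),\dots,D_s(f)$ simultaneously with probability at least $1-\delta$.

## References

[1] P. Gopalan, R. O'Donnell, R. A. Servedio, A. Shpilka and K. Wimmer. Testing Fourier dimensionality and sparsity. *SIAM Journal on Computing* 40(4):1075–1100, 2011.

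[2] G. Yaroslavtsev and S. Zhou. Fast Fourier sparsity testing. *Symposium on Simplicity in Algorithms (SOSA)*, 2020. arXiv:1910.05686.

[3] A. Ghosh and M. Roy. Price of parsimony: Complexity of Fourier sparsity testing. *Advances in Neural Information Processing Systems (NeurIPS)*, 2025.

[4] R. O'Donnell and J. Wright. Efficient quantum tomography. *ACM Symposium on Theory of Computing (STOC)*, 2016. arXiv:1508.01907.
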